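\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}{\Large\bf Rapidity Gaps between Clustered Jets}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\bf Abstract:} We determine how far a jet veto can suppress the
radiative background to colour-singlet exchange, with all leading
non-global and clustering logarithms included. For the $k_\perp$ and
Cambridge/Aachen algorithms the gap probability stays above a positive
floor, however tight the veto. This is proved with full colour for
processes such as deeply inelastic scattering and direct
photoproduction. At leading colour we also find its height. For a wide
gap $\Delta$ and jet radius $R$ it is
$\exp[-(\kappa+o(1))\Delta\ln\Delta/R]$, with $\kappa=1$ for $k_\perp$ and
$\kappa=2$ for Cambridge/Aachen jets. The attainable background rejection
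is thus fixed by the rapidity acceptance and the jet definition.
\end{quotation}

\section*{Introduction}

One argument of the HERA working group on jets \cite{wg} for a larger
forward acceptance was that a wider gap between jets gives a clean
signal of colour-singlet exchange. The later measurements \cite{hera}
defined the gap by a veto on $k_\perp$ jets. This raises two questions.
How much background rejection does a given acceptance provide, and can a
tighter veto take its place?

Primary radiation into the gap was resummed in \cite{oderda}. Secondary
radiation produces non-global logarithms \cite{ds}, which for a fixed
veto region make the gap probability fall like a Gaussian in the
evolution time at leading colour \cite{bms}. Clustering changes the
problem, because harder gluons can drag softer ones out of the gap
\cite{as,bd}. Its effects have been computed to several loops \cite{kk},
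and the two-loop anomalous dimension is now known \cite{bhs}. The closest
work to ours is that of Becher and Haag \cite{bh}. They solved the
leading-colour evolution numerically, observed a plateau for $k_\perp$
jets, and explained it by the vanishing of the effective gap area. They
also discussed the question for Cambridge/Aachen (C/A) jets. We know of
no proof of a plateau for either algorithm, and of no analytic result
for its height.

Let $P(t)$ be the leading-logarithmic gap probability at evolution time
$t$. Our results are the following.
\begin{itemize}
\item{\bf Wide Gaps.} At leading colour, let $m\ge1$ colour lines cross
the gap ($m=1$ for quark and $m=2$ for gluon exchange). As
$\Delta\to\infty$,
\begin{equation}\label{main}
-\ln P(t)=\Delta\,\min\Big\{mt,\ \frac{\kappa\ln\Delta}{R}\Big\}
\Big[1+O\Big(\frac{\ln\ln\Delta}{\ln\Delta}\Big)\Big],
\end{equation}
with $\kappa=1$ for $k_\perp$ and $\kappa=2$ for C/A. This holds uniformly
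for $t_0\le t\le\infty$, for any fixed $t_0>0$.

\item{\bf Full Colour.} Take any number of colours $N\ge2$ and any
$\Delta$. Suppose the hard process contains a quark or antiquark and has
at most one coloured incoming parton. Then for both algorithms
\begin{equation}\label{plateau}
P(t)\ge P_{\min}>0\qquad\text{for all }t.
\end{equation}
\end{itemize}
Both statements are uniform in the collinear cut-off.

The mechanism behind (\ref{main}) is simple. A chain of
$n\simeq\Delta/R$ gluons can bridge the gap, but they must be emitted in
the right order, which costs $1/n!$. For C/A the links must also decrease
in length, which costs a second $1/n!$. The main work is to show that the
growing cascade of secondary gluons offers no cheaper route.

After fixing the notation we derive some estimates for the colour
string. Two sections then prove the lower and upper bounds on $P$ in
(\ref{main}), and a further one proves (\ref{plateau}). We close with the
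consequences for gap measurements.

\section*{Notation}

Directions are points $z=(y,\phi)$ of the rapidity--azimuth cylinder, with
flat distance $d$ and measure $dz=dy\,d\phi/2\pi$. The gap is
$|y|<\Delta/2$, and the jet radius $R\le1$ is fixed. The hard partons have
distinct directions with $|y|\ge\Delta/2+2R$; incoming ones sit at
$y=\pm\infty$. We veto jets above $Q_0$ whose axis lies in the gap. The
evolution time is
$t=(N/\pi)\int_{Q_0}^{E_\perp}\alpha_s\,dk_\perp/k_\perp$, so later gluons
are softer.

For strongly ordered emissions the algorithms reduce to the following
rule \cite{bh}. Each parton $x_j$ carries a radius $r_j\le R$. A new gluon
$z$ is {\it absorbed} if $d(z,x_j)<r_j$ for some $j$. Otherwise it becomes
a jet, with radius $R$. For $k_\perp$ all radii equal $R$. For C/A an
absorbed gluon receives
\begin{equation}\label{ca}
r_z=\min\{d(z,x_j):\ d(z,x_j)<r_j\},
\end{equation}
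and we call the minimizing parton its parent. An emission is {\it
allowed} if it is absorbed or lies outside the gap. Then $P(t)$ is the
probability that all emissions up to time $t$ are allowed.

At leading colour each dipole $(a,b)$ splits independently into $(a,z)$
and $(z,b)$ at the rate $w\,dz$, where \cite{ds,bms}
\[
w=\frac{\sigma_{ab}^2}{\sigma_{az}^2\sigma_{zb}^2}
=\frac14\Big|\coth\frac{z-a}2-\coth\frac{z-b}2\Big|^2,\qquad
\sigma_{ab}^2=2(\cosh y_{ab}-\cos\phi_{ab}).
\]
In the second form $z$ stands for $y+i\phi$. As a cut-off we drop
emissions within $\epsilon$ of either end or at $|y|>1/\epsilon$. Any
$\epsilon\le\Delta^{-2}$ may be used in (\ref{main}).

The {\it span} of a dipole is the rapidity interval between its ends.
Let $D$ be the distance of $y_z$ from the span,
$u=\min(d_{az},d_{zb})$ and $\bar d=\min(1,d_{ab})$. The second form of
$w$ gives
\begin{equation}\label{w}
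w\le C(1+u^{-2}),\qquad w\le C\bar d^{\,2}e^{-2D}\quad(D\ge1).
\end{equation}
Within the span the difference of the two $\coth$ terms has azimuthal
mean $\pm2$. The azimuthal mean of $w$ is therefore at least 1 there, and
it tends to 1 exponentially away from the ends.

We put $\Lambda=\ln\Delta$. In the leading-colour sections $\Delta$ is
large, and the positive constants $c,C$ depend only on $R$ and on the
number of hard partons. We repeatedly use the fact that a positive
quantity whose mean rate of change is never positive (a supermartingale)
has expectation at most its initial value.

\section*{The Length of the Colour String}

We control secondary radiation by a length of the colour string, in the
spirit of the Lund $\lambda$ measure \cite{lund}, and use the M\"obius
invariance of $w\,dz$ \cite{hatta}.

{\bf Frames.} A frame $\alpha$ is a metric
$\chi_\alpha(a,b)=\sigma_{ab}\sqrt{\lambda_\alpha(a)\lambda_\alpha(b)}$ with
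\[
\lambda_j(z)=\frac1{2\cosh(y_z-j)}\qquad\text{or}\qquad
\lambda_{p,\rho}(z)=\frac{\rho}{\sigma_{zp}^2+\rho^2e^{y_p-y_z}} .
\]
The first kind, an {\it axis frame}, is centred at an integer rapidity
$y_\alpha=j$ and is assigned $\rho=1$. The second resolves the scale
$\rho\le1$ around a point $p$, and has $y_\alpha=y_p$. Each $\chi_\alpha$
is the chordal distance on a sphere of unit diameter, after a M\"obius
map of $e^{z}$.

Put $h_\alpha(z)=\min(\chi_\alpha(a,z),\chi_\alpha(z,b))$. For every frame
and every dipole,
\begin{equation}\label{basic}
\int w\,h_\alpha\,e^{D/4}\,dz\le C\chi_\alpha(a,b).
\end{equation}
For the region $D\le1$, work on the sphere, where
$w\,dz\propto\chi_{ab}^2\,d\Omega/(\chi_{az}^2\chi_{zb}^2)$. If
$x=\chi_{az}\le\chi_{zb}$, then $\chi_{zb}\ge\max(x,\chi_{ab}/2)$. The
integral is thus at most
$C\chi_{ab}^2\int_0^1dx/\max(x,\chi_{ab})^2\le C\chi_{ab}$.

For $D>1$ let $b$ be the end nearer in rapidity. The mean of
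$\sqrt{\lambda_\alpha(z)}$ over a unit rapidity strip is at most
$C\sqrt\rho\,e^{-|y_z-y_\alpha|/2}$, while
$\sqrt{\lambda_\alpha(a)}\ge c\sqrt\rho\,e^{-|y_a-y_\alpha|/2}$. Also
$\sigma_{zb}\le Ce^{D/2}$ and $\sigma_{ab}\ge c\bar d\,e^{|y_{ab}|/2}$. The
strip mean of $\chi_\alpha(z,b)$ is hence at most
$Ce^{D}\chi_\alpha(a,b)/\bar d$, and (\ref{w}) completes the proof. Ends at
infinity are covered by continuity.

{\bf Growth.} Take a family of frames, at most $\nu$ per unit rapidity,
with weights $0\le g_\alpha\le1$. Define
\[
L_\alpha=\sum_{\rm dipoles}\chi_\alpha(a,b),\qquad
L=\sum_\alpha g_\alpha L_\alpha .
\]
By the triangle inequality no $L_\alpha$ ever decreases, and an emission
raises $L$ by an amount $\xi\le2\sum g_\alpha h_\alpha$. The explicit
metrics give $h_\alpha\le\min(1,Ce^{D-|y_z-y_\alpha|})$, so
$\xi\le C\nu(1+D)$. If $\beta\nu$ is below a small constant $c_0$, then
(\ref{basic}) implies
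\begin{equation}\label{growth}
e^{\beta\xi}\le Ce^{D/4},\qquad
\sum_{\rm dipoles}\int w\,(e^{\beta\xi}-1)\,dz\le C\beta L .
\end{equation}

We write $L^0$ for the length built from the axis frames with weights
$g^0(j)$, where $g^0(y)=\exp[-\frac12(|y|-\Delta/2)_+]$. The corresponding
metric $\ell=\sum_jg^0(j)\chi_j$ obeys
\begin{equation}\label{ell}
c\,g^0(y_a)\,\bar d\le\ell(a,b)\le Cd_{ab}.
\end{equation}
For two points outside the gap on the same side,
$\ell(a,b)\le C\max(g^0(y_a),g^0(y_b))$.

\section*{Histories which Preserve the Gap}

This section proves, at leading colour,
\begin{align}
P(t)&\ge\tfrac12\exp[-m\Delta t-Ct(1+t)] &&(m\ge0),\label{lowA}\\
P(\infty)&\ge\exp[-\kappa\Delta\Lambda/R-C\Delta\ln\Lambda] &&(m\ge1).
\label{lowB}
\end{align}
Using the first for $mt\le\kappa\Lambda/R$ and the second otherwise gives
the lower bound on $P$ in (\ref{main}).

{\bf A Finite Cover.} We construct allowed emissions whose discs cover
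the gap, so that no later emission can be vetoed. The construction works
for every $\Delta$. Fix $\eta\le1/100$ and let
$n=\lceil\Delta/(R(1-3\eta))\rceil+1$.

First comes a {\it spine}. It starts with a jet at
$-\Delta/2-R/2<y<-\Delta/2$. Step $i$ points within an angle $\sqrt\eta$ of
the positive $y$ axis, and its length $d_i$ satisfies
\[
\begin{array}{ll}
1-2\eta<d_i/R<1-\eta & (k_\perp),\\[2pt]
1-\eta-i\eta/n<d_i/R<1-\eta-(i-\frac12)\eta/n\quad & (\text{C/A}).
\end{array}
\]
We stop at the first point with $y>\Delta/2-R/2$. Each step gains at least
$R(1-3\eta)$ in rapidity, so $n$ steps suffice. For C/A the $i$th point has
radius $d_i>d_{i+1}$. Every spine point is therefore allowed.

Next, each spine point is completed to a {\it ring} at the same rapidity.
Since $R\le1$, there is an integer $k$ with $0.72R\le2\pi/k\le0.9R$. Choose
$\omega_1>\dots>\omega_k$, all within $R/200$ of $2\pi/k$ and with sum
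$2\pi$. Emit $k-1$ gluons at successive azimuthal steps
$\omega_1,\dots,\omega_{k-1}$. Each has a small tolerance in position,
depending only on $R$, which keeps the steps decreasing. Different rings
are more than $0.96R$ apart and do not affect each other's radii. Each
ring gluon thus lies in the disc of its predecessor.

All these {\it cover points} have radii and mutual distances above
$0.7R$. Any point of the gap is within $0.501R$ in rapidity and $0.454R$
in azimuth of one of them, hence within $0.68R$. The gap is covered.

Two kinds of additional gluon are {\it harmless}: those at
$|y|>\Delta/2+7R/4$, and those within $R/100$ of an earlier cover point.
Both are allowed. The first are more than $R$ from all cover points. The
second have C/A radius at most $R/100$. Neither kind changes the radius
of a cover point.

{\bf Collinear Radiation.} Fix a small $\delta$ and put
$Y=\Delta/2+2\ln(1/\delta)$. Call the initial dipoles {\it main}. An
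emission from a main dipole is {\it small} if it lies within $\delta$ of
an end, or if it and an end both lie beyond $|y|=Y$ on the same side.
The daughter joining it to that end is called {\it free}, and the other
remains main. If both ends qualify we take the one nearer in $\ell$. All
other emissions from main dipoles are {\it large} and give two main
daughters. Descendants of free dipoles are free.

By (\ref{w}) and the remark after it, a main dipole makes large emissions
at a rate at most
\begin{equation}\label{large}
|\,\text{span}\cap[-Y,Y]\,|+C\ln(1/\delta).
\end{equation}
Let $W$ be the total $\ell$-length of the free dipoles. By (\ref{w}) and
the bounds on $\ell$, each main dipole adds to $W$ at a mean rate at most
$C\delta\ln(1/\delta)\le C\sqrt\delta$. By (\ref{basic}), the free dipoles
add at most $CW$. With at most $n_1$ main dipoles we obtain
\begin{equation}\label{EW}
{\rm E}\,W(t)\le Cn_1\sqrt\delta\,e^{Ct}.
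\end{equation}
Every other gluon is joined by free dipoles to a hard parton or to an
earlier large emission. If the large emissions are cover points and $W$
is below a small constant $c_1$, then by (\ref{ell}) all other gluons are
harmless.

Now prescribe the large emissions, giving each an emitting dipole, a time
window and a target region. Consider the modified cascade in which they
are inserted at uniformly distributed times and positions, no other large
emission occurs, and all other rates are unchanged. The density of the
true probability with respect to the modified one is
\begin{equation}\label{weight}
\exp\Big(-\int\Gamma_{\rm large}\,dt\Big)
\prod_{\rm prescribed}\big(w\times\text{window}\times\text{area}\big),
\end{equation}
where $\Gamma_{\rm large}$ is the total rate of large emissions. Whenever
(\ref{EW}) is below $c_1/2$, the event $W\le c_1$ has modified probability
at least $\frac12$.

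{\bf An Empty Gap.} Prescribe no large emission and take
$\delta=ce^{-Ct}$. On $W\le c_1$, (\ref{large}) gives
$\Gamma_{\rm large}\le m\Delta+C(1+t)$. This proves (\ref{lowA}).

{\bf A Covered Gap.} Take $\eta=1/\Lambda$ and $\delta=\Delta^{-4}$, and
build the cover in a total time $1/\Lambda$. Divide the first half of this
time into $n+1$ windows for the spine. Divide the second half into $k$
windows, in which all rings are built in parallel.

The first point is emitted by a dipole crossing the gap. Each later point
is emitted by a main dipole with one end at, or collinear to, its
predecessor. The other end is at least $0.6R$ from that end, so $w\ge c$
in all cases. A spine target has area at least $c\eta^{3/2}n^{1-\kappa}$,
and a ring target at least $c$. There are at most $C\Delta$ main dipoles,
and each cover point adds $O(1)$ to their total span. Hence
$\Gamma_{\rm large}\le C\Delta\Lambda$ on $W\le c_1$, and (\ref{weight})
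gives
\[
P(\infty)\ge\tfrac12e^{-C\Delta}\,
\big(c\Lambda^{-5/2}n^{-\kappa}\big)^{n+1}(c/\Lambda)^{k(n+1)} .
\]
Since $n=(\Delta/R)(1+O(1/\Lambda))$, this is (\ref{lowB}).

\section*{The Cost of Closing the Gap}

For the upper bound we use the {\it restricted} cascade, in which vetoed
emissions are switched off. If $\Gamma$ is their total rate, then
$P(t)={\rm E}\exp(-\int_0^t\Gamma\,dt')$. All probabilities in this section
refer to the restricted cascade.

Let the left {\it edge} $y_-$ be the larger of $-\Delta/2$ and the highest
rapidity of a parton on the left. Define $y_+$ likewise on the right. We
freeze the cascade once $y_+-y_-<\Delta/\Lambda$. Until then each allowed
emission lies below $y_-+R$ or above $y_+-R$, and is assigned to that
side. Write $A=\Delta-(y_+-y_-)$ for the total advance of the edges. At
least $m$ dipoles join the two sides, so $\Gamma\ge m(\Delta-A-2R)$.

Set $T=3\Lambda/R$ and $e^{\mu R}=\Delta/\Lambda^{10}$. We shall prove
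\begin{equation}\label{tail}
{\rm Prob}\,(A(T)\ge v)\le
\exp[-(\kappa\mu-C)v+C\Delta/\Lambda^2]+e^{-c\Delta\Lambda^2}.
\end{equation}
For $t\le T$ we have
$P(t)\le{\rm E}\exp[-mt(\Delta-A(T)-2\Delta/\Lambda)_+]$. Summing over the
integer part of $A(T)$ gives
\[
P(t)\le\exp\big[-\min(mt,\kappa\mu-C)\,\Delta(1-3/\Lambda)
+C\Delta/\Lambda^2\big].
\]
This is the upper bound in (\ref{main}) for $t\le T$. It extends to larger
$t$ because $P$ decreases and $mT>\kappa\Lambda/R$.

{\bf Regular States.} Call a state regular if $L^0\le\Delta^{K}$ and at
most $\Lambda^3$ dipoles join the two sides. For a suitable constant $K$
the state stays regular up to $T$, except with probability
$e^{-c\Delta\Lambda^2}$.

Indeed, by (\ref{growth}), $\exp(c_0e^{-Ct}L^0)$ is a supermartingale, and
initially $L^0\le C\Delta$. For large enough $K$ the first condition
therefore fails with probability at most $e^{C\Delta-\Delta^2}$. The number
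of joining dipoles grows, by two, only when a dipole lying on one side
emits on the other. By (\ref{w}) and (\ref{ell}) the rate for this is at
most $Ce^{-\Delta/\Lambda}L^0$. The probability of $\Lambda^3/3$ such
emissions while $L^0\le\Delta^K$ is at most
$(CT\Delta^Ke^{-\Delta/\Lambda})^{\Lambda^3/3}$, which proves the claim.

{\bf Time Slices.} Cover $[0,T]$ by $J\le C\Lambda^6$ slices of duration
$\theta=\Lambda^{-5}$. Let $v_-$ and $v_+$ be the integer parts of the two
advances in one slice. From any regular initial state we shall show
\begin{equation}\label{slice}
{\rm Prob}\,(v_-,v_+)\le
\exp[-(\kappa\mu-C)(v_-+v_+)+C\Delta/\Lambda^8].
\end{equation}
Multiplying over the slices and summing over at most $(\Delta+1)^{2J}$
sequences of advances then gives (\ref{tail}). Rounding loses at most $2J$
in $A$, which the error term absorbs.

We describe the construction on the left, measuring $y$ from the initial
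position of the edge and writing $v=v_-$. Its mirror image is used
simultaneously on the right. Put $M=\lceil(2K+1)\Lambda\rceil$ and
$I_-=[M,v+1]$, taken to be empty if $v<M$. Because of the freezing rule,
$I_-$ is at least $M$ away from all initial partons.

{\bf Ancestors in the C/A Algorithm.} At the end of the slice, consider
the highest rapidity of a left parton with radius above $R/2$. Let $v^*$
be its integer part, or zero if there is no such parton at positive $y$.
By (\ref{ca}), an emission that moves the edge by $x$ has radius at least
$x$. All jumps of the edge ending beyond $v^*+1$ are therefore at most
$R/2$.

The parton defining $v^*$ and its ancestors include
$n=\lfloor(v^*-M)_+/R\rfloor$ consecutive points in $I_-$. By (\ref{ca}),
their links decrease in length and the points are mutually more than
$R/2$ apart. Replace each by a point within $\delta=1/\Delta$ of it, on a
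fixed grid with spacing of order $\delta$. We call these grid points {\it
targets}.

There are at most $C\Delta^3$ choices for the first target. The link
lengths, rounded to multiples of $\delta$, form a monotone sequence, for
which there are at most $(C\Delta/n)^n$ choices. Given its rounded length,
each link has at most $C\Delta$ possible end points. The number of target
lists is thus at most
\begin{equation}\label{lists}
C\Delta^3\,(C\Delta^2/n)^n .
\end{equation}
For $k_\perp$ we set $v^*=v$ and $n=0$, and use no targets. From now on
$v$, $v^*$ and the targets are fixed on both sides.

{\bf A Supermartingale.} Put $r_1=R/8$. For a target $p$ let $\varrho_p$ be
its distance to the nearest parton, clipped to $[\delta,r_1]$. Build $L$
from all axis frames and from the frames $(p,\rho)$ with
$\rho=2^{-i}r_1\ge\delta/2$, $i\ge0$. Use the weights
$g_\alpha=\exp[-\frac12{\rm dist}(y_\alpha,I_-\cup I_+)]$. Here
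$\nu\le C\Lambda$.

Initially each joining dipole contributes at most
$\sum g_\alpha\le C\Lambda(v_-+v_++1)$. For a dipole on the left, use
$g_\alpha\le e^{(y_\alpha-M)/2}$. Frames with $y_\alpha\le0$ then have at
most $e^{-M/2}$ times their weight in $L^0$. For the others,
$\chi_\alpha\le Ce^{-y_\alpha}\chi_{j_0}$, where $j_0$ is the axis frame
nearest to the edge. All dipoles lying on one side together contribute at
most $C\Lambda e^{-M/2}L^0\le1$. Hence
\begin{equation}\label{L0}
L(0)\le C\Lambda^4(v_-+v_++1).
\end{equation}

Define the local length $L_{(j)}=\sum_{|y_\alpha-j|\le4}L_\alpha$. A jump
of the edge from $y$ to $y+x$ is {\it counted} if $y\in I_-$ and, just
before the jump, $L_{(\lfloor y\rfloor)}\le B$. A counted jump scores
$x'=2x$ if $x\le R/2$, and $x'=x$ otherwise. In both cases $x'\le R$. Let
$X$ be the total score of the two edges, and for $0\le s\le\theta$ put
\[
F(s)=e^{\mu X+\beta(s)L}\prod_p\varrho_p^{-2},\qquad
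\beta(s)=C_1\Lambda(2\theta-s),\qquad B=\frac{C_2\,\mu}{\beta(\theta)} .
\]
The constants $C_1,C_2$ are chosen below. Since $\beta\nu\to0$,
(\ref{growth}) applies.

An emission multiplies the product over targets by a factor $\tau(z)$. It
equals $[\varrho_p/\max(\delta,d_{zp})]^2$ in the disc $d_{zp}<\varrho_p$
and 1 outside these disjoint discs. The relative change of $F$ is
\begin{equation}\label{three}
(e^{\beta\xi}-1)+e^{\beta\xi}(\tau-1)+e^{\beta\xi}\tau\,(e^{\mu x'}-1).
\end{equation}
We integrate each term against $w\,dz$ and sum over dipoles.
\begin{description}
\item[a)] The first term gives at most $C\beta L$, by (\ref{growth}).

\item[b)] For the second, take the frame $\alpha=(p,\rho)$ with
$\varrho_p/2<\rho\le\varrho_p$. We may assume $\varrho_p>\delta$, so that
the disc contains no parton. For $d_{zp}\ge\varrho_p/2$ we have
$\tau-1\le C(1-d_{zp}/\varrho_p)\le Ch_\alpha$. On $d_{zp}<\varrho_p/2$ we
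have $h_\alpha\ge c$, the function $we^{D/4}$ varies by a bounded factor,
and the mean of $\tau$ is at most $C\Lambda$. By (\ref{basic}), the disc
contributes at most $C\Lambda L_\alpha$. All discs together give at most
$C\Lambda L$.

\item[c)] The third term is present only for counted jumps. Since
$x\le1$, we have $\tau(e^{\mu x'}-1)\le2\mu e^{\mu R}(x+\tau-1)$. Moreover
$x\le\min(1,u)\le Ch_j$ for the axis frame $j$ nearest to the edge. By
(\ref{basic}) and b), only frames in the local length appear. The
contribution is at most $C\mu e^{\mu R}\Lambda B$.
\end{description}
For large $C_1$ the term $\beta'L=-C_1\Lambda L$ outweighs a) and b).
Integrating c) over the slice and using (\ref{L0}), we find
\begin{equation}\label{EF}
{\rm E}\,F(\theta)\le\exp[C(v_-+v_++1)+C\mu^2e^{\mu R}].
\end{equation}

{\bf The Final Value.} If all jumps starting in $I_-$ were counted, the
left edge would score at least $2v-v^*-2M-3$. Local lengths never
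decrease, and their sum over the unit bins meeting $I_\pm$ is at most
$CL$. Uncounted jumps therefore start in at most $CL(\theta)/B$ of these
bins, and each bin loses a score of at most 4. For large $C_2$ the loss in
$\mu X$ is smaller than $\beta(\theta)L(\theta)$. On the event considered
every $\varrho_p$ has reached $\delta$, so
\[
F(\theta)\ge\prod_{\rm sides}\Delta^{2n}\exp[\mu(2v-v^*-2M-3)].
\]
Apply Markov's inequality with (\ref{EF}), and sum over the lists
(\ref{lists}). Since $\mu^2e^{\mu R}\le C\Delta/\Lambda^8$, the probability
of given values of $v$ and $v^*$ on both sides is at most
\[
e^{C\Delta/\Lambda^8}\prod_{\rm sides}n^{-n}\exp[-\mu(2v-v^*)+Cv].
\]
For $k_\perp$ this is (\ref{slice}). For C/A use
$n\ln n\ge n\mu R-e^{\mu R}$ and $nR\ge v^*-M-1$. The dependence on $v^*$
then cancels and leaves $e^{-2\mu v}$. Summing over $v^*$ proves
(\ref{slice}), and with it (\ref{main}).

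\section*{Full Colour}

We now prove (\ref{plateau}). Constants in this section may depend on
$N$, $R$, $\Delta$ and the hard process, but not on the cut-off.

{\bf The Evolution.} Project the directions stereographically onto a
plane, from a point away from the gap, the cover points and the hard
partons. With the incoming parton crossed, the charges ${\bf T}_i$ form a
singlet. The eikonal current is
\[
E^a(z)=\sum_iT_i^a\,K(z-x_i),\qquad K=\frac{z}{|z|^2}*\varphi_\epsilon .
\]
Here $\varphi_\epsilon$ is a fixed smooth radial probability density,
scaled to have support of radius $\epsilon$. Real emission acts on the
colour density matrix $\varsigma$ as $E\varsigma E$, and virtual
corrections as $-\frac12\{E^2,\varsigma\}$, both with the measure
$dt\,d^2z/\pi N$ \cite{weigert,bh}. Coulomb phases cancel because at most
one incoming parton is coloured. Without the veto this defines a
probability law for emission histories. Given the past, gluons appear at
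the rate $\langle E^2(z)\rangle\,d^2z/\pi N$.

We need three operator inequalities. Define
\[
f(k)=\Big|\sum_i{\bf T}_ie^{ik\cdot x_i}\Big|^2\ge0,\qquad
S=\int\frac{d^2k}{|k|^3}f(k)
=-4\pi\sum_{i<j}{\bf T}_i\cdot{\bf T}_j\,|x_i-x_j| .
\]

{\bf Growth.} Two-charge operators obey the linear BFKL equation at any
$N$ (cf.\ \cite{mm,weigert}). By the colour algebra and
$\sum{\bf T}_i=0$, the generator $\cal L$ acts on
$\sum_{i<j}{\bf T}_i\cdot{\bf T}_j\,G(x_i,x_j)$, with $G$ symmetric and
$G(x,x)=0$, by replacing $G(x,x')$ with
\[
\int\frac{d^2z}{2\pi}\,|K(z-x)-K(z-x')|^2\,[G(x,z)+G(z,x')-G(x,x')].
\]
In Fourier space this reads
\[
{\cal L}f(k)=\int\frac{d^2q}{(2\pi)^3}\,
|\hat K(q)-\hat K(q-k)|^2\,[2f(q)-f(k)].
\]
The coefficient of $f(q)$ in ${\cal L}S$ is thus a positive constant times
\[
\int d^2p\,\Big[\frac{|\hat K(q)-\hat K(p)|^2}{|q-p|^3}
-\Theta(|p-q|-|p|)\,\frac{|\hat K(p)-\hat K(p-q)|^2}{|q|^3}\Big].
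\]
Uniformly in $\epsilon$ we have $|\hat K(p)|\le C/|p|$ and
$|\nabla\hat K(p)|\le C/|p|^2$. For $|p|<|q|/2$ the leading terms
$|\hat K(p)|^2/|q|^3$ cancel and leave $O(|p|^{-1}|q|^{-4})$. Elsewhere we
drop the negative term and use
$|\hat K(q)-\hat K(p)|\le C\min(|q-p|/|q|^2,1/|q|)$. The integral is at most
$C/|q|^3$, so
\begin{equation}\label{LS}
{\cal L}S\le CS .
\end{equation}
Hence ${\rm E}\langle S\rangle\le C$ at any bounded stopping time. As
$\int E^2d^2z\le CS/\epsilon$, the number of emissions in a finite time is
finite.

{\bf Spreading.} Let $d_0(z)$ be the distance to the nearest parton. Then
\begin{equation}\label{spread}
\int d_0(z)\,E^2(z)\,d^2z\le CS .
\end{equation}
Where $2^j\le d_0<2^{j+1}$ and $2^j>4\epsilon$, the field is harmonic nearby
and equals $E*\varphi_{2^{j-1}}$. The remaining region gives at most
$8\epsilon\int E^2d^2z$. Parseval's identity now yields (\ref{spread}),
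because $\sum_j2^j|\hat\varphi_1(2^jk)|^2$ and
$\epsilon|\hat\varphi_1(\epsilon k)|^2$ are both at most $C/|k|$.

{\bf Radiation from a Quark.} Let $V$ be a bounded connected open set,
more than $\epsilon$ from all partons. Suppose it contains a disc $U$ and
a circle enclosing one quark (or antiquark) and otherwise only gluons.
For every $\gamma>0$ there is a constant $C_\gamma$, depending only on
$\gamma$ and on this geometry, such that
\begin{equation}\label{runge}
C_F\le C_\gamma\int_UE^2\,d^2z+\gamma\int_VE^2\,d^2z .
\end{equation}
To see this, note that the enclosed charge ${\bf Q}$ has the $N$-ality of
the quark, so ${\bf Q}^2\ge C_F$. It is a contour integral of
$E_1-iE_2=\sum_i{\bf T}_i/(z-x_i)$, which is holomorphic in $V$. The
contour integral is a bounded functional on the square-integrable
holomorphic functions in $V$. Functionals given by integration over $U$
are dense among such functionals, since a holomorphic function that
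vanishes on $U$ vanishes on $V$. Approximating the contour integral by one
of them, component by component in colour space, gives (\ref{runge}).

{\bf Building the Cover.} Fix one admissible sequence of cover points
$p_1,\dots,p_n$, with all inequalities strict. Surround these points and
the hard partons by disjoint closed discs of radius $2\delta$. Take
$\delta$ so small that any choice of one first gluon in each disc around a
$p_j$ is again a cover, and that all further gluons in the discs are
harmless.

Let $U_k$ be the union of the discs of radius $\delta(1+k/n)$ around the
hard partons and $p_1,\dots,p_k$. We construct events ${\cal A}_k$ and
stopping times $t_k\le k$ with the following property. On ${\cal A}_k$, at
time $t_k$, all partons lie in $U_k$, and the discs around
$p_1,\dots,p_k$ have been entered in this order. The event ${\cal A}_0$ is
certain, with $t_0=0$. Suppose that ${\cal A}_k$ has probability at least
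$\pi_k>0$ for all small $\epsilon$.

Let $Z$ be the largest distance of a parton from $U_k$. Let $t_{k+1}$ be
the first time after $t_k$ at which $Z>\delta/n$, or $t_k+s$ if that is
earlier. An emission raises $Z$ by at most $d_0(z)$. By (\ref{LS}) and
(\ref{spread}), the mean increase of $Z$ up to $t_{k+1}$ is at most $Cs$.
We can therefore fix $s\le1$, independently of $\epsilon$, so that
${\cal A}_k$ occurs together with $t_{k+1}=t_k+s$ with probability at least
$\pi_k/2$.

Let $U$ be the disc of radius $\delta$ around $p_{k+1}$. Define
${\cal A}_{k+1}$ as the part of ${\cal A}_k$ on which the interval
$(t_k,t_{k+1}]$ ends with an emission into $U$. Choose $V$ at a positive
distance from the occupied discs of radius $2\delta$, containing $U$ and a
circle around the disc of a hard quark. Integrate (\ref{runge}) from $t_k$
to $t_{k+1}$ and take the expectation on ${\cal A}_k$. Any emission into
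$V$ ends the interval, so at most one occurs. It follows that
\[
\tfrac12C_F\,s\,\pi_k\le
\pi N\,\big[C_\gamma\,{\rm Prob}\,({\cal A}_{k+1})+\gamma\big].
\]
For small $\gamma$ this gives a bound $\pi_{k+1}>0$ independent of
$\epsilon$. On ${\cal A}_n$ no emission has been vetoed and the gap is
covered. Thus $P(t)\ge\pi_n$ for all $t$, which is (\ref{plateau}).

\section*{Summary of Recommendations}

Table~\ref{tab} compares the algorithms. For anti-$k_\perp$ jets a gluon is
absorbed only within $R$ of a jet axis \cite{bh}, so at leading colour
$P\le e^{-m(\Delta-2R)t}$ and there is no floor. For $k_\perp$ and C/A
jets, tightening the veto improves the leading exponent only up to
$t_c=\kappa\ln\Delta/mR$. Beyond that point quark and gluon exchange have
the same leading exponent.

Singlet exchange corresponds to $m=0$. By (\ref{lowA}), its gap
probability at $t_c$ is at least $e^{-C\ln^2\Delta}$. The smallest ratio of
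background to signal gap probabilities, over all veto scales, is therefore
$\exp[-(\kappa+o(1))\Delta\ln\Delta/R]$. This makes the case for acceptance
in \cite{wg} quantitative: with these algorithms a tighter veto cannot
replace a wider gap. At fixed acceptance the exponent is doubled by
passing from $k_\perp$ to C/A jets, or by halving $R$.

These results hold at parton level and to leading logarithmic accuracy.
The relative error in (\ref{main}) decreases slowly, so the formula is not
a numerical prediction for the gaps of a few units available at HERA. At
finite $N$ we have proved the existence of the floor but not its dependence
on $\Delta$, and we have not treated the Coulomb phases of resolved
photoproduction.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
Algorithm & $-\ln P(\infty)$ & $t_c$ & Floor at finite $N$\\
\hline\hline
$k_\perp$ & $\Delta\ln\Delta/R$ & $\ln\Delta/mR$ & yes\\
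\hline
C/A & $2\Delta\ln\Delta/R$ & $2\ln\Delta/mR$ & yes\\
\hline
anti-$k_\perp$ & $\infty$ & -- & --\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab}Limits of a jet veto. The two middle columns give the
leading behaviour for wide gaps at leading colour. The last column refers
to the processes covered by (\ref{plateau}).}
\end{table}

\end{document}
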